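\documentclass{amsproc}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Complex}{\mathbb{C}}
\DeclareMathOperator{\wgt}{wgt}
\DeclareMathOperator{\res}{res}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathfrak{W}}

\title[A short solution of the Jacobi inversion problem]
{A short solution of the Jacobi inversion problem\\ on $(n,s)$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bernatska--Leykin solution of the Jacobi inversion
problem on $(n,s)$-curves in terms of Kleinian $\wp$ functions. Division with
remainder shows that the equations define the divisor. Their coefficients come
from the fact that a differential with a single pole has no residue. Multiple
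points and branch points require no extra argument. The proof also corrects the
original statement: its $n-1$ equations define a non-special divisor if and only
if no line $x=a$ meets the divisor in $n-1$ points. With one more equation of the
same form, every non-special divisor is covered.
\end{abstract}

\maketitle

\section{Introduction}
Recovering a divisor from its image under Abel's map is known as the Jacobi
inversion problem. This is the step which turns a linear flow on a Jacobian
variety into explicit formulas for an integrable system.

In genus one the answer is the Weierstrass pair $\wp$, $\wp'$. On a hyperelliptic
curve the divisor is cut out by two polynomials whose coefficients are Kleinian
$\wp$ functions, see \cite[Art.\;216]{baker} and \cite{belHKF}. Analogous equations
on trigonal and other $(n,s)$-curves were obtained by expanding Klein's formula
for the fundamental bi-differential \cite{bel00,eel}. For inversion formulas on
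strata of the Jacobian see \cite{mp,ayano}.

Bernatska and Leykin \cite[Theorems 1 and 2]{BL} treated all non-hyperelliptic
$(n,s)$-curves at once, without the bi-differential. Their result has two parts.
The first asserts that a non-special divisor $D$ of degree $g$ is defined by $n-1$
polynomials of weights $2g,\dots,2g+n-2$. The argument uses interpolation
determinants, and a degree estimate for the determinant of a polynomial matrix.
The second part gives the coefficients of these polynomials as abelian functions.
They are found by integrating a multivalued differential along a contour, and
differentiating the result with respect to a point of $D$.

The simplest derivation of the coefficients known to us is the recent one of
Hesketh \cite[Theorem 4.1]{hes}, who traces its mechanism to
\cite[Lemma 2.7]{fay}. It works with the single-valued functions
$\zeta_w(u-\A(P))-r_w(P)$ and a generic divisor $D$. The residues at the points of
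$D$ are computed by differentiating these points with respect to $u$, and are
summed by inverting the Jacobian matrix of Abel's map.

Below both parts are proved more simply. For the second part we use the same
single-valued functions, and formula \eqref{Ares} is Hesketh's. The difference is
that we multiply them by a polynomial \emph{which already vanishes on $D$}. Then
there are no residues on $D$ to compute, the divisor is never moved, and it need
not be generic. For the first part we replace the determinants with division with
remainder. Cancelling leading terms in the ideal of a divisor is a familiar device
in computations on Jacobians \cite{arita}. On $(3,4)$-curves Khuri-Makdisi
\cite[Proposition 2.12]{kkm} expresses the polynomial of weight $8$ through those
of weights $6$ and $7$ when a certain coefficient is non-zero. This is the closest
precursor of Theorem~\ref{T1}(ii) known to us.

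The statement of \cite[Theorem 1]{BL} needs one correction. It is false when a
line $x=a$ meets $D$ in $n-1$ points, and such non-special divisors exist on every
curve, see Remark~\ref{R:exc} and subsection~\ref{ss:34}. We prove it for all other
non-special divisors, and show that an $n$-th equation removes the exception.

Section 2 fixes the notation and states the classical facts we rely on. Section~3
contains the two theorems with their complete proofs. Sections 4 and 5 illustrate
them on trigonal, tetragonal and pentagonal curves.

\section{Preliminaries}
We mostly keep the notation of \cite{BL}. The facts in the first two subsections
can be found in \cite[Sect.\;3]{nak1}.

\subsection{$(n,s)$-Curves}
Let $2\leqslant n<s$ be co-prime, and
\begin{equation}\label{fEq}
f(x,y)=-y^n+x^s+\sum_{j=0}^{n-2}\sum_{i=0}^{s-2}\lambda_{ns-in-js}\,y^jx^i,
\qquad \lambda_k=0 \text{ for } k\leqslant 0.
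\end{equation}
The affine curve $f=0$ is assumed non-degenerate, that is smooth. One point
$\infty$ completes it to a compact Riemann surface $V$ of genus
$g=\frac12(n-1)(s-1)$. We use a local parameter $\xi$ at $\infty$ such that
$x=\xi^{-n}$, $y=\xi^{-s}(1+O(\xi))$. The symbol $\res$ always means the residue at
$\xi=0$.

The weight of a function is the order of its pole at $\infty$. The monomials
$y^jx^i$ with $j\leqslant n-1$ have distinct weights $js+in$, and $\M_\kappa$ denotes
the one of weight $2g-1+\kappa$. Every weight from $2g$ on occurs. The monomials of
weights less than $2g$ are $\M_{-w}$, where $w$ runs over the set $\W$ of the $g$
Weierstrass gaps at $\infty$. Note that $1,\dots,n-1\in\W$, and
\begin{equation}\label{topW}
\wgt y^{n-1}=2g+n-1.
\end{equation}
The indices $v$, $v_i$, $w$ always run over $\W$.

\subsection{Abel's map}
The differential $\rmd x/\partial_yf$ has no zeros or poles at finite points, and
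$\M_\kappa\,\rmd x/\partial_yf=\xi^{-\kappa-1}(1+O(\xi))\,\rmd\xi$. A basis of
differentials of the first kind, and Abel's map $\A=(\A_w)$, are given by
\[
\rmd u_w=\frac{\M_{-w}\,\rmd x}{\partial_yf},\qquad
\A_w(P)=\int_\infty^P\rmd u_w .
\]
The map $\A$ extends additively to divisors. Near $\infty$ we take the branch
$\A_w(\xi)=\xi^w/w+O(\xi^{w+1})$.

We fix an associated system of differentials of the second kind $\rmd r_w$, with
primitives $r_w$. Each $\rmd r_w$ has a single pole, of order $w+1$ at $\infty$, and
\begin{equation}\label{rCond}
\res \A_v\,\rmd r_w=\delta_{v,w},\qquad \res r_v\,\rmd r_w=0.
\end{equation}
The proofs need no explicit expressions for these differentials.

\subsection{Sigma function}
Let $\omega$, $\omega'$ be the matrices of $\mathfrak a$- and $\mathfrak b$-periods of
$\rmd u$, and let $\eta$ be the matrix of $\mathfrak a$-periods of $\rmd r$. We use the
sigma function in the form, see \cite[Sect.\;6]{nak2} or \cite[Sect.\;2]{ber},
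\[
\sigma(u)=C\exp\big({-}\tfrac12u^t\eta\,\omega^{-1}u\big)\,
\theta[K](\omega^{-1}u;\omega^{-1}\omega'),
\]
where $[K]$ is the characteristic of the vector of Riemann constants, and
$C\neq0$. Put
\[
\zeta_w=\partial_{u_w}\log\sigma,\qquad
\wp_{v_1,\dots,v_k,w}=-\partial_{u_{v_1}}\cdots\partial_{u_{v_k}}\zeta_w,\quad
k\geqslant1.
\]
The logarithmic derivative of the quasi-periodicity law of $\sigma$
\cite[Sect.\;6]{nak2} reads
\begin{equation}\label{quasi}
\zeta_w\Big(u+\oint_\gamma\rmd u\Big)=\zeta_w(u)-\oint_\gamma\rmd r_w
\qquad\text{for every cycle }\gamma .
\end{equation}
In particular, all $\wp$ functions are abelian.

\subsection{The Jacobi inversion problem}\label{ss:JIP}
By a \emph{non-special divisor} we mean a sum $D=\sum_{k=1}^g(x_k,y_k)$ of $g$
finite points of $V$, not necessarily distinct, on which no non-zero differential
of the first kind vanishes. Vanishing on a divisor is always understood with
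multiplicities.

We use Riemann's vanishing theorem in the following form, see
\cite[Sect.\;VI.3]{fk}. \emph{Abel's map is a bijection from non-special divisors
onto the points $u$ of the Jacobian with $\sigma(u)\neq0$. If $u=\A(D)$ for such a
divisor $D$, then the divisor of zeros of the multivalued function
$P\mapsto\sigma(u-\A(P))$ equals $D$.}

The Jacobi inversion problem is to find $D$ from $u$.

\subsection{Entire rational functions on a curve}
An entire rational function is a meromorphic function on $V$ without finite poles.
We identify it with the unique polynomial of degree at most $n-1$ in $y$ which
represents it.

Let $I_D\subset\Complex[x,y]$ be the ideal of polynomials whose restrictions to $V$
vanish on $D$. We say that a system of polynomial equations \emph{defines} $D$ if
its left hand sides generate $I_D$. Then the solutions in $\Complex^2$ are exactly
the points of $D$, with their multiplicities, and the equation $f=0$ need not be
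added.

For $a\in\Complex$ the polynomials $h(a,y)$, $h\in I_D$, form a non-zero ideal in
$\Complex[y]$. Let $q_a$ be its monic generator. We say that \emph{the line $x=a$
meets $D$ in $\deg q_a$ points}. If the points of $D$ are distinct, then
$q_a=\prod_{x_k=a}(y-y_k)$. In general, $\deg q_a=\dim\Complex[x,y]/(I_D,x-a)$ is the
degree of the common part of $D$ and the divisor of zeros of $x-a$.

\section{Solving the Jacobi inversion problem}

\begin{theo}\label{T1}
Let $D$ be a non-special divisor on a non-degenerate $(n,s)$-curve. For every
$l\geqslant0$ there is an entire rational function $\R_{2g+l}$ of weight $2g+l$ which
vanishes on $D$. For any choice of these functions the following holds.
\begin{enumerate}
\item[(i)] The $n$ equations $\R_{2g}=\dots=\R_{2g+n-1}=0$ define $D$.
\item[(ii)] The $n-1$ equations
\begin{equation}\label{REqs}
\R_{2g}=\dots=\R_{2g+n-2}=0
\end{equation}
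define $D$, unless some line $x=a$ meets $D$ in $n-1$ points. In that case every
point of this line satisfies \eqref{REqs}.
\end{enumerate}
\end{theo}

\begin{theo}\label{T2}
Let $D$ be as above, and $u=\A(D)$. For $1\leqslant\ell\leqslant n$ fix any entire
rational function $\widetilde\M_\ell$ of weight $2g+\ell-1$, and put
$\Omega_\ell=\widetilde\M_\ell\,\rmd x/\partial_yf$. Then, up to an invertible
triangular linear transformation, the functions of Theorem~\ref{T1} are
\begin{gather}
\R_{2g+\ell-1}=\widetilde\M_\ell-\sum_wA_{\ell,w}(u)\,\M_{-w},\label{Rform}\\
A_{\ell,w}(u)=\res\big(\zeta_w(u-\A(\xi))-r_w(\xi)\big)\,\Omega_\ell.\label{Ares}
\end{gather}
The coefficients are abelian functions. Namely, with the constants
$c_{\ell,w}=-\res r_w\Omega_\ell$ and
$[v_1,\dots,v_k]_\ell=\res\A_{v_1}\cdots\A_{v_k}\Omega_\ell$,
\begin{equation}\label{Awp}
A_{\ell,w}=c_{\ell,w}+\sum_{k=1}^{\ell}\frac{(-1)^{k-1}}{k!}
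\sum_{v_1+\dots+v_k\leqslant\ell}[v_1,\dots,v_k]_\ell\;\wp_{v_1,\dots,v_k,w}.
\end{equation}
All $c_{\ell,w}$ vanish for the choice
\begin{equation}\label{std}
\Omega_\ell=\rmd r_\ell\quad(1\leqslant\ell\leqslant n-1),\qquad \Omega_n=-\rmd x .
\end{equation}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $L$ be the span of the $g$ monomials $\M_{-w}$. Since $D$ is non-special,
$L\cap I_D=0$. Vanishing on $D$ amounts to $g$ linear conditions, so
\begin{equation}\label{split}
\Complex[x,y]=L\oplus I_D .
\end{equation}
Subtracting from $\M_{l+1}$ its component in $L$, we obtain a function $\R_{2g+l}$.

Now take any such functions, and let $J$ be the ideal generated by the first $n-1$
of them. Let $N$ consist of the elements of $I_D$ of degree at most $n-2$ in $y$.
By \eqref{topW} the generators of $J$ lie in $N$, while $\R_{2g+n-1}$ is, after
scaling, monic in $y$ of degree $n-1$.

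A non-zero $h\in N$ is not in $L$, so its weight is $2g+l+kn$ with $k\geqslant0$ and
$0\leqslant l\leqslant n-1$. Here $l\neq n-1$, because $h$ does not contain
$y^{n-1}x^k$. Subtracting a constant multiple of $x^k\R_{2g+l}$, we lower the weight
and stay in $N$. By induction $N\subset J$. Hence division with remainder in $y$
gives
\begin{equation}\label{IJH}
I_D=J+(H)\quad\text{for every $H\in I_D$ monic in $y$ of degree at most $n-1$}.
\end{equation}
Taking $H=\R_{2g+n-1}$ proves (i).

Since $q_a$ divides $\R_{2g+n-1}(a,y)$, its degree is at most $n-1$. If
$\deg q_a=n-1$, then $h(a,y)\equiv0$ for all $h\in N$, and the line $x=a$ satisfies
\eqref{REqs}.

Suppose that $\deg q_a\leqslant n-2$ for all $a$. Given $a$, choose $h\in I_D$ such
that $h(a,y)$ has degree exactly $n-2$. Passing to the remainder modulo
$\R_{2g+n-1}$ leaves $h(a,y)$ unchanged, and puts $h$ in $N$. Thus the coefficients
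of $y^{n-2}$ in elements of $N$ have no common root. They form an ideal in
$\Complex[x]$, so one of them equals $1$. The corresponding $H\in N\subset J$ turns
\eqref{IJH} into $I_D=J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{split} there are numbers $a_v$ such that
$\R=\widetilde\M_\ell-\sum_va_v\M_{-v}$ vanishes on $D$. To find them, consider
\[
\varphi_w(P)=\zeta_w(u-\A(P))-r_w(P),
\]
with both integrals continued along the same path. By \eqref{quasi} this function
is single-valued. Since $\zeta_w=(\partial_{u_w}\sigma)/\sigma$, its finite poles are
bounded by $D$, according to Riemann's theorem. So the differential
$\varphi_w\R\,\rmd x/\partial_yf$ has no finite poles, and its residue at $\infty$ is
zero:
\[
\res\varphi_w\Omega_\ell=\sum_va_v\res\varphi_w\,\rmd u_v .
\]
As $\sigma(u)\neq0$, the function $\zeta_w(u-\A(\xi))$ is holomorphic at $\xi=0$.
Integration by parts and \eqref{rCond} give
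\[
\res\varphi_w\,\rmd u_v=-\res r_w\,\rmd u_v=\res\A_v\,\rmd r_w=\delta_{v,w}.
\]
Therefore $a_w=\res\varphi_w\Omega_\ell$, which is \eqref{Ares}. Any other function of
weight $2g+\ell-1$ vanishing on $D$ is a linear combination of the first $\ell$
functions \eqref{Rform}, since cancelling leading terms brings it into
$L\cap I_D=0$.

Taylor's formula for $\zeta_w$ at $u$ turns \eqref{Ares} into \eqref{Awp}. The term
$\zeta_w(u)$ drops out, because $\Omega_\ell$ has a single pole and hence no residue.
The terms with $v_1+\dots+v_k>\ell$ drop out, because this pole has order $\ell+1$.
Finally, $\res r_w\,\rmd r_\ell=0$ by \eqref{rCond}, and
$\res r_w\,\rmd x=-\res x\,\rmd r_w=0$, since $x\,\rmd r_w$ has no finite poles.
\end{proof}

\begin{rem}
For $\Omega_\ell=\rmd r_\ell$, integration by parts in \eqref{Ares} gives
\[
A_{\ell,w}(u)=-\partial_{u_w}\res\big(r_\ell(\xi)\,\rmd\log\sigma(u-\A(\xi))\big),
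\]
which is the expression obtained in \cite{BL}. There only the principal part of
$\rmd r_\ell$ is fixed by the residue condition. Theorem~\ref{T2} allows every choice
of the holomorphic part, and this choice affects only the constants $c_{\ell,w}$.
\end{rem}

\begin{rem}\label{R:exc}
For $n\geqslant3$ the exception in Theorem~\ref{T1}(ii) does not occur if the $x_k$
are distinct. It does occur on every curve. Take a line $x=a$ which meets $V$ in
$n$ distinct finite points. The space $L$ contains $1,y,\dots,y^{n-2}$, and involves
no higher power of $y$. So vanishing at any $n-1$ of these points singles out one
and the same subspace of $L$, of dimension $g-n+1$. Add $g-n+1$ points off the
line, each lowering this dimension by one. We obtain $n$ distinct non-special
divisors. An entire rational function of weight at most $2g+n-2$ which vanishes on
one of them vanishes on the line, and hence on all of them. So no system
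\eqref{REqs} distinguishes these divisors, even together with $f=0$. The step of
\cite{BL} which fails here is the recovery of the $y$-coordinates.
\end{rem}

With the choice \eqref{std} we have
$\Omega_\ell=\ell\,\xi^{-\ell-1}(1+O(\xi))\,\rmd\xi$, and many constants in \eqref{Awp}
are independent of the curve:
\begin{equation}\label{br}
[v]_\ell=\delta_{v,\ell},\qquad
[v_1,\dots,v_k]_\ell=\frac{\ell}{v_1\cdots v_k}\quad\text{if } v_1+\dots+v_k=\ell .
\end{equation}
The first equality is \eqref{rCond} if $\ell<n$, and $[v]_n=\res x\,\rmd u_v=0$. The
second is the product of the leading coefficients. From now on we use \eqref{std},
so that $\widetilde\M_n=-\partial_yf$.

\begin{exam}[\textbf{Hyperelliptic curves}]\label{E:Hyp}
For $n=2$ every divisor is exceptional, which explains why two equations are
needed. With the usual $\rmd r_1=x^g\,\rmd x/\partial_yf$, formulas \eqref{Awp} and
\eqref{br} give the classical system
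\[
x^g-\sum_{i=1}^g\wp_{1,2i-1}(u)\,x^{g-i}=0,\qquad
2y+\sum_{i=1}^g\wp_{1,1,2i-1}(u)\,x^{g-i}=0 .
\]
\end{exam}

\section{Jacobi inversion problem on trigonal curves}
Let $n=3$. If $s=3m+2$, then $\lambda_1$ is the coefficient of $yx^{2m+1}$ in
\eqref{fEq}. If $s=3m+1$, we put $\lambda_1=0$.

\begin{theo}[$(3,s)$-Curves]\label{T3}
A non-special divisor $D$ with $\A(D)=u$ is defined by the vanishing of
\begin{align*}
\R_{2g}&=\widetilde\M_1-\sum_w\wp_{1,w}(u)\,\M_{-w},\\
\R_{2g+1}&=\widetilde\M_2-\sum_w\big(\wp_{2,w}(u)-\wp_{1,1,w}(u)\big)\M_{-w},\\
\R_{2g+2}&=-\partial_yf-\tfrac12\sum_w\big(\wp_{1,1,1,w}(u)-3\wp_{1,2,w}(u)
+\lambda_1\wp_{1,1,w}(u)\big)\M_{-w}.
\end{align*}
The third function can be omitted if and only if no line $x=a$ meets $D$ in two
points.
\end{theo}

The first two functions have the coefficients found in
\cite[Theorems 3 and 4]{BL}.

\subsection{Proof of Theorem~\ref{T3}}
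We apply Theorems~\ref{T1} and \ref{T2}. The only constant not given by \eqref{br}
is $[1,1]_3$. From \eqref{fEq} we find
\[
y=\xi^{-s}\big(1+\tfrac13\lambda_1\xi+O(\xi^2)\big),\qquad
\partial_yf=-\xi^{-2s}\big(3+\lambda_1\xi+O(\xi^2)\big).
\]
Here $\M_{-1}=x^{2m}$ if $s=3m+2$, and $\M_{-1}=yx^{m-1}$ if $s=3m+1$. In both cases
$\A_1=\xi-\frac16\lambda_1\xi^2+O(\xi^3)$, and so
$[1,1]_3=\res 3\xi^{-4}\A_1^2\,\rmd\xi=-\lambda_1$. \qed

\subsection{Example: $(3,4)$-Curve}\label{ss:34}
On the curve $y^3=x^4-1$ the space $L$ is spanned by $1$, $x$, $y$, so any three
non-collinear finite points form a non-special divisor. Let $b_1$, $b_2$, $b_3$ be
the cube roots of $-1$, and
\[
D_{ij}=(1,0)+(0,b_i)+(0,b_j),\qquad 1\leqslant i<j\leqslant3 .
\]
The functions of Theorem~\ref{T1} for $D_{ij}$ are
\[
\R_6=x^2-x,\qquad \R_7=xy,\qquad \R_8=(y-b_i)(y-b_j)-b_ib_jx .
\]
Every function of weight $6$ or $7$ vanishing on $D_{ij}$ is a linear combination of
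$\R_6$ and $\R_7$, and these are the same for all three divisors. This is an explicit
counterexample to \cite[Theorem 1]{BL} as stated. The function $\R_8$ separates the
three divisors.

\section{Jacobi inversion problem on tetragonal and pentagonal curves}
By \eqref{Awp} and \eqref{br}, $A_{1,w}=\wp_{1,w}$ and $A_{2,w}=\wp_{2,w}-\wp_{1,1,w}$
for all $n\geqslant3$. The remaining coefficients of \eqref{REqs} on tetragonal and
pentagonal curves are given by the next two formulas, valid for $n\geqslant4$ and
$n\geqslant5$ respectively:
\begin{align*}
A_{3,w}&=\wp_{3,w}-\tfrac32\wp_{1,2,w}+\tfrac12\wp_{1,1,1,w}
-\tfrac12[1,1]_3\,\wp_{1,1,w},\\
A_{4,w}&=\wp_{4,w}-\tfrac12\wp_{2,2,w}-\tfrac43\wp_{1,3,w}+\wp_{1,1,2,w}
-\tfrac16\wp_{1,1,1,1,w}\\
&\quad-[1,2]_4\,\wp_{1,2,w}-\tfrac12[1,1]_4\,\wp_{1,1,w}
+\tfrac16[1,1,1]_4\,\wp_{1,1,1,w}.
\end{align*}
Thus, in the six families computed separately in \cite[Sects.\;5, 6]{BL}, these
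coefficients differ only through four constants. For instance, on a
$(5,5m+1)$-curve
\begin{gather*}
\A_1=\xi+\tfrac2{15}\lambda_2\xi^3+O(\xi^4),\qquad \A_2=\tfrac12\xi^2+O(\xi^4),\\
\rmd r_3=\big(3\xi^{-4}+O(\xi^{-2})\big)\rmd\xi,\qquad
\rmd r_4=\big(4\xi^{-5}-\tfrac25\lambda_2\xi^{-3}+O(\xi^{-2})\big)\rmd\xi .
\end{gather*}
Hence $[1,1]_4=\frac23\lambda_2$ and the other three constants vanish, in agreement
with \cite[Theorem 7]{BL}.

\section{Conclusions}
Theorems~\ref{T1} and \ref{T2} solve the Jacobi inversion problem on every
non-degenerate $(n,s)$-curve, hyperelliptic or not, at every $u$ with
$\sigma(u)\neq0$. Both rest on the decomposition \eqref{split}. The first then
requires only division of polynomials. The second requires the residue theorem and
two classical properties of $\sigma$, namely quasi-periodicity and Riemann's
vanishing theorem. The $n-1$ equations of Bernatska and Leykin suffice exactly
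when no line $x=a$ meets the divisor in $n-1$ points, and the equation produced by
$-\rmd x$ completes the system in all cases.

\end{document}
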